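\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Ob}{\overline{\Omega}}

\title{\uppercase{A short proof of mass concentration in a chemotaxis system with indirect signal production}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Soga proved that every unbounded radial solution of a parabolic-ODE-parabolic chemotaxis system in a disk develops a Dirac mass of weight at least $8\pi$ at the origin, along a sequence of times tending to infinity. We give a short proof of this theorem by the maximum principle. Indirect production keeps the time derivative of the signal bounded in $L^2$, so the radial mass function satisfies a scalar equation up to a bounded drift. Two explicit barriers then suffice, and no energy functional is needed. The proof also shows that the sequence can be chosen so that the Dirac mass carries the whole mass of the solution. This was previously known under the assumption that the Lyapunov functional is bounded from below.
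\end{abstract}

\section{Introduction}
This paper deals with the problem
\begin{equation}\label{P}\tag{P}
\begin{cases}
u_t=\Delta u-\nabla\cdot(u\nabla w) &\text{in }\Omega\times(0,\infty),\\
v_t=-v+u &\text{in }\Omega\times(0,\infty),\\
w_t=\Delta w-w+v &\text{in }\Omega\times(0,\infty),\\
\partial_\nu u=\partial_\nu w=0 &\text{on }\partial\Omega\times(0,\infty),\\
(u,v,w)(\cdot,0)=(u_0,v_0,w_0) &\text{in }\Omega
\end{cases}
\end{equation}
in the disk $\Omega=B_R=\{x\in\R^2:|x|<R\}$, $R>0$, for initial data with
\begin{equation}\label{data}
(u_0,v_0,w_0)\in C(\Ob)\times C^1(\Ob)\times C^2(\Ob),\qquad
u_0,v_0,w_0\ge0,\qquad u_0\not\equiv0.
\end{equation}
The aim is an elementary proof of Soga's theorem \cite{S} on the concentration of its unbounded radial solutions.

The system comes from a model for the mountain pine beetle \cite{STP}. Flying beetles, of density $u$, follow a pheromone $w$ which is released only by nesting beetles, of density $v$. Replacing the second equation by $v=u$ gives the Keller--Segel system. There, Dirac masses form in finite time, as Nagai, Senba and Suzuki \cite{NSS} and Senba and Suzuki \cite{SS} showed for blow-up solutions by localized energy estimates.

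For \eqref{P}, Lauren\c cot \cite{L} proved that all solutions are global. He also found a Lyapunov functional and deduced that, in the radial case,
\begin{itemize}
\item every solution with $\|u_0\|_{L^1(\Omega)}<8\pi$ is bounded;
\item for each mass above $8\pi$ there is an unbounded solution.
\end{itemize}
Soga \cite{S} then described the unbounded solutions by making the estimates of \cite{NSS} uniform in time.

A different method is available when the third equation is replaced by $0=\Delta w-|\Omega|^{-1}\int_\Omega v\,dx+v$. The radial mass function of J\"ager and Luckhaus \cite{JL} then solves a single parabolic equation with a memory term. Tao and Winkler \cite{TW} proved a comparison principle for it and discovered the critical mass for infinite-time blow-up. Mao and Li \cite{ML} used comparison to obtain concentration of the whole mass as $t\to\infty$, for suitable data of mass at least $32\pi$. See \cite{LL} for recent comparison arguments on surfaces. As is pointed out in \cite{L} and \cite{S}, this reduction does not extend to \eqref{P}. Our starting point is that it does hold up to a bounded drift, and that such an error is harmless.

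We use the terminology of \cite{S}.

\begin{definition}
A global classical solution of \eqref{P} is a \emph{grow-up solution} if $\limsup_{t\to\infty}\|u(t)\|_{L^\infty(\Omega)}=\infty$. The set $\mathcal G$ of its \emph{grow-up points} consists of all $x_0\in\Ob$ such that $u(x_k,t_k)\to\infty$ for some $x_k\to x_0$ and $t_k\to\infty$.
\end{definition}

\medskip
\textbf{Main Results.} In the three theorems below, $(u_0,v_0,w_0)$ is radially symmetric and satisfies \eqref{data}. The first one locates the singularity.

\begin{theorem}[{\cite[Theorem 1.2]{S}}]\label{th:point}
Every grow-up solution of \eqref{P} has $\mathcal G=\{0\}$.
\end{theorem}

The second one is the main theorem. We write $\delta(0)$ for the unit Dirac mass at the origin and $\mathscr M(\Ob)$ for the dual of $C(\Ob)$.

\begin{theorem}[{\cite[Theorem 1.3]{S}}]\label{th:main}
For every grow-up solution of \eqref{P} there are times $t_k\to\infty$, a number $m\ge8\pi$ and a nonnegative $f\in L^1(\Omega)\cap C(\Ob\setminus\{0\})$ such that
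\[
u(\cdot,t_k)\stackrel{*}{\rightharpoonup}m\,\delta(0)+f\quad\text{in }\mathscr M(\Ob).
\]
\end{theorem}

\begin{remark}
The only earlier proof known to us is that of \cite{S}. It uses localized entropy estimates, Moser iteration, $\varepsilon$-regularity, Schauder estimates, a localized Lyapunov functional and a localized Trudinger--Moser inequality. None of these appears below. Our tools are the smoothing estimates of the heat semigroup and the maximum principle in one space variable. The proof does not need Theorem \ref{th:point} either.
\end{remark}

We obtain Theorem \ref{th:main} in the following sharper form.

\begin{theorem}\label{th:full}
Every grow-up solution of \eqref{P} has $\|u_0\|_{L^1(\Omega)}\ge8\pi$, and there are times $t_k\to\infty$ such that
\[
u(\cdot,t_k)\stackrel{*}{\rightharpoonup}\|u_0\|_{L^1(\Omega)}\,\delta(0)\quad\text{in }\mathscr M(\Ob).
\]
\end{theorem}

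\begin{remark}
This convergence is proved in \cite[Theorem 1.5]{S} for masses above $8\pi$, provided that the Lyapunov functional is bounded from below along the solution. Theorem \ref{th:full} removes that hypothesis, so the first alternative of \cite[Corollary 1.6]{S} always holds. As in \cite{S}, convergence is asserted only along a sequence.
\end{remark}

\medskip
\textbf{Plan of this paper.}
Section \ref{sec:pre} draws two consequences from Duhamel's formula. Subsection \ref{sub:mass} derives the differential inequality for the mass function. A supersolution yields the threshold $8\pi$ in Subsection \ref{sub:super}, and a subsolution shows in Subsection \ref{sub:sub} that the remaining mass is drawn to the origin. The theorems are deduced in Subsections \ref{sub:point} and \ref{sub:main}.

\section{Preliminaries}\label{sec:pre}

We work with the same solutions as \cite{S}. For data \eqref{data}, problem \eqref{P} has a unique global classical solution, which is nonnegative and satisfies
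\[
u,w\in C^{2,1}(\Ob\times(0,\infty))\cap C(\Ob\times[0,\infty)),\qquad
v\in C^1([0,\infty);C(\Ob));
\]
see \cite[Theorem 1.1]{L} and, for this formulation, \cite[Section 2]{S}. It is radial if the data are, which we assume throughout. Integration of the first equation gives
\[
\int_\Omega u(x,t)\,dx=M:=\|u_0\|_{L^1(\Omega)}\qquad(t\ge0).
\]
The theorems are unaffected by a shift of time. We therefore take $t=1$ as the new initial time, so that $u,w\in C^{2,1}(\Ob\times[0,\infty))$ and the boundary conditions hold also at $t=0$. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. Constants $C$ may depend on the solution, but not on time.

Let $\Delta_N$ be the Neumann Laplacian. For $1\le q\le p\le\infty$ and $t>0$ we have the standard estimates \cite[Lemma 1.3 (i), (ii)]{W10}
\begin{equation}\label{heat}
\|e^{t\Delta_N}z\|_p\le C\bigl(1+t^{\frac1p-\frac1q}\bigr)\|z\|_q,\qquad
\|\nabla e^{t\Delta_N}z\|_p\le C\bigl(1+t^{\frac1p-\frac1q-\frac12}\bigr)\|z\|_q.
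\end{equation}
By duality, the second one with $q=1$ and $p=4/3$ gives
\begin{equation}\label{div}
\|e^{t\Delta_N}\nabla\cdot F\|_\infty\le Ct^{-3/4}\|F\|_4\qquad(0<t\le1)
\end{equation}
for all $F\in C^1(\Ob;\R^2)$ with $F\cdot\nu=0$ on $\partial\Omega$.

The next lemma is the key observation. It holds because $w_t+w$ solves a heat equation with source $v_t+v=u$, whose mass is conserved. The third equation is also differentiated in time in \cite[Section 2.2]{L}, within an energy estimate on bounded time intervals.

\begin{lemma}\label{lem:wt}
We have $\sup_{t\ge0}\|w_t(t)+w(t)\|_2<\infty$.
\end{lemma}

\begin{proof}
Let $A=\Delta_N-1$ in $L^2(\Omega)$. Then
\[
w(t)=e^{tA}w(0)+\int_0^te^{sA}v(t-s)\,ds.
\]
Since $w(0)\in D(A)$ and $v\in C^1([0,\infty);L^2(\Omega))$, this formula can be differentiated in $t$. Adding it to its derivative, we get
\[
w_t(t)+w(t)=e^{tA}\bigl(\Delta w(0)+v(0)\bigr)+\int_0^te^{sA}u(t-s)\,ds.
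\]
By \eqref{heat}, the right-hand side has $L^2$ norm at most $C+CM\int_0^\infty e^{-s}(1+s^{-1/2})\,ds$.
\end{proof}

We also need a well-known boundedness criterion; compare \cite[Lemma 3.2]{BBTW}.

\begin{lemma}\label{lem:bdd}
If $\nabla w$ is bounded on $\Omega\times[0,\infty)$, then so is $u$.
\end{lemma}

\begin{proof}
Let $N(T)=\max_{0\le t\le T}\|u(t)\|_\infty$. For $1\le t\le T$,
\[
u(t)=e^{\Delta_N}u(t-1)-\int_0^1e^{s\Delta_N}\nabla\cdot(u\nabla w)(t-s)\,ds.
\]
Since $\|u\|_4\le M^{1/4}\|u\|_\infty^{3/4}$, the estimates \eqref{heat} and \eqref{div} give $N(T)\le N(1)+C+CN(T)^{3/4}$ with $C$ independent of $T$. Hence $N$ is bounded.
\end{proof}

\section{Concentration at the origin}

\subsection{A differential inequality for the mass function}\label{sub:mass}

Write $r=|x|$, $\mu=M/(2\pi)$ and $K=\|u(0)\|_\infty$. For $0\le r\le R$ and $t\ge0$ put
\begin{equation}\label{UV}
U(r,t)=\int_0^ru(\sigma,t)\,\sigma\,d\sigma,\qquad
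V(r,t)=Ke^{-t}r^2+\int_0^te^{-s}U(r,t-s)\,ds.
\end{equation}
Thus $2\pi U$ is the mass of $u$ in $B_r$, and $V$ is the corresponding function for $v$, except that it has a more convenient initial value. Both functions belong to $C^{2,1}([0,R]\times[0,\infty))$ and are nondecreasing in $r$. They are $O(r^2)$ uniformly on bounded time intervals, and
\[
V_t=U-V,\qquad 0\le U\le U(R,t)=\mu,\qquad 0\le V\le KR^2e^{-t}+\mu.
\]

\begin{lemma}\label{lem:ineq}
There is $\kappa>0$ such that, on $(0,R]\times[0,\infty)$,
\begin{gather}
\Bigl|w_r+\frac Vr\Bigr|\le\kappa,\label{grad}\\
\Bigl|U_t-U_{rr}-\frac{V-1}{r}\,U_r\Bigr|\le\kappa U_r.\label{ineq}
\end{gather}
\end{lemma}

\begin{proof}
Integrate $\Delta w+v=w_t+w$ over $B_r$ and insert $v(t)=e^{-t}v(0)+\int_0^te^{-s}u(t-s)\,ds$. This gives
\[
rw_r+V=\frac1{2\pi}\int_{B_r}\Bigl(w_t+w+e^{-t}\bigl(2K-v(0)\bigr)\Bigr)dx.
\]
The integrand is bounded in $L^2(\Omega)$ by Lemma \ref{lem:wt}, so the Cauchy--Schwarz inequality yields \eqref{grad}. Integrating the first equation of \eqref{P} over $B_r$, we find
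\[
U_t=ru_r-ruw_r=U_{rr}-\frac1rU_r-w_rU_r.
\]
As $U_r\ge0$, \eqref{ineq} follows from \eqref{grad}.
\end{proof}

We measure concentration by the number
\begin{equation}\label{a}
a:=\inf_{0<r\le R}\ \limsup_{t\to\infty}V(r,t)\in[0,\mu].
\end{equation}
The next lemma provides the sequence of times in Theorems \ref{th:main} and \ref{th:full}.

\begin{lemma}\label{lem:times}
Let $r_k=R/(k+1)$ for $k\ge1$. There are times $t_k\ge k$ such that
\begin{equation}\label{times}
U(r,t_k)>a-\frac1k\quad\text{and}\quad V(r,t_k)>a-\frac1k\qquad(r_k\le r\le R).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{a}, the function $y(t)=e^t\bigl(V(r_k,t)-a+1/k\bigr)$ is unbounded from above. Hence $y$ and $y'$ are both positive at some $t_k\ge k$, for otherwise $y\le\max\{y(k),0\}$ on $[k,\infty)$. Since $y'(t)=e^t\bigl(U(r_k,t)-a+1/k\bigr)$, this is \eqref{times} for $r=r_k$. Monotonicity in $r$ gives the rest.
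\end{proof}

\subsection{A supersolution and the threshold $8\pi$}\label{sub:super}

The function $4r^2/(r^2+\lambda)$ is the classical stationary barrier for the radial parabolic-elliptic Keller--Segel system; see for instance \cite{BKLN}. We lower its exponent to make room for the drift $\kappa$.

\begin{proposition}\label{prop:super}
If $a<4$, then $u$ is bounded on $\Omega\times[0,\infty)$.
\end{proposition}

\begin{proof}
Fix $\gamma\in(1,2)$ with $a<2\gamma$. Recall that $V$ is nondecreasing in $r$ and is $O(r^2)$ on bounded time intervals. By \eqref{a}, we can therefore choose $\rho\in(0,R)$ so small that
\[
\sup_{t\ge0}V(\rho,t)<2\gamma\qquad\text{and}\qquad\kappa\rho<2-\gamma.
\]
Then choose $\lambda>0$ so small that
\[
\phi(r):=\frac{2\gamma r^\gamma}{r^\gamma+\lambda}
\qquad\text{satisfies}\qquad\phi(\rho)>\sup_{t\ge0}V(\rho,t).
\]
Consider the linear operator
\[
L=\partial_r^2+\Bigl(\frac{\phi(r)-1}{r}+\kappa\Bigr)\partial_r.
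\]
Differentiating the identity $r\phi'=\gamma\phi-\phi^2/2$ gives $r\phi''=(\gamma-1-\phi)\phi'$. Hence
\begin{equation}\label{signs}
L\phi=\Bigl(\kappa-\frac{2-\gamma}{r}\Bigr)\phi'<0,\qquad
L(r^2)=2\phi+2\kappa r>0\qquad(0<r\le\rho).
\end{equation}

We claim that $V<\phi$ on $(0,\rho]\times[0,\infty)$. Because $\gamma<2$, the quotient $V/\phi$ extends continuously by $0$ to $r=0$. It is less than $1$ at $r=\rho$. At $t=0$ it equals $Kr^{2-\gamma}(r^\gamma+\lambda)/(2\gamma)$, which increases with $r$ and so is also less than $1$. If the claim fails, there is thus a first time $t_*>0$ at which $V(r_*,t_*)=\phi(r_*)$ for some $r_*\in(0,\rho)$.

On $(0,\rho]\times[0,t_*]$ we have $V\le\phi$, and so $U_t\le LU$ by \eqref{ineq}. Since the coefficients of $L$ do not depend on $t$, the time average $V$ inherits this inequality. Indeed, \eqref{UV}, the bound $U(r,0)\le Kr^2$ and \eqref{signs} give
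\begin{align*}
V_t&=e^{-t}\bigl(U(r,0)-Kr^2\bigr)+\int_0^te^{-s}U_t(r,t-s)\,ds\\
&\le\int_0^te^{-s}LU(r,t-s)\,ds=LV-Ke^{-t}L(r^2)\le LV.
\end{align*}
At $(r_*,t_*)$ we have $V_t\ge0$, $V_r=\phi'$ and $V_{rr}\le\phi''$. Consequently
\[
0\le V_t\le LV\le L\phi<0
\]
at that point, and this contradiction proves the claim.

It follows that $V/r\le2\gamma\rho^{\gamma-1}/\lambda$ for $r\le\rho$, while $V/r\le(KR^2+\mu)/\rho$ for $r\ge\rho$. Thus $\nabla w$ is bounded by \eqref{grad}, and Lemma \ref{lem:bdd} applies.
\end{proof}

\subsection{A subsolution and the remaining mass}\label{sub:sub}

The function $V$ cannot decay faster than $e^{-t}$, so a strong attraction towards the origin lasts for a fixed time after each $t_k$. We show that during this time almost no mass leaves the origin, while a fixed portion of any remaining mass arrives. This would push $V$ above the level $a$. The inner boundary is handled by the classical Phragm\'en--Lindel\"of device of subtracting a small multiple of a singular solution.

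\begin{proposition}\label{prop:sub}
If $a\ge4$, then $a=\mu$.
\end{proposition}

\begin{proof}
Suppose that $4\le a<\mu$. Take $r_k,t_k$ from Lemma \ref{lem:times}, let $\tau=1/4$, and set
\[
U_k(r,s)=U(r,t_k+s)\qquad\text{for }(r,s)\in Q_k:=[r_k,R]\times[0,\tau].
\]
Since $V_t\ge-V$ and $e^{-\tau}>3/4$, \eqref{times} gives $V(r,t_k+s)\ge e^{-\tau}(4-1/k)\ge3$ on $Q_k$ for all large $k$. For such $k$, \eqref{ineq} yields
\[
\partial_sU_k\ge\Lambda U_k\quad\text{on }Q_k,\qquad\text{where}\quad
\Lambda=\partial_r^2+\Bigl(\frac2r-\kappa\Bigr)\partial_r.
\]

For $\beta>0$ define
\[
\psi(r)=\int_r^R\frac{e^{\kappa\sigma}}{\sigma^2}\,d\sigma,\qquad
\chi(r,s)=e^{\beta(r-R)+\beta(\beta-\kappa)s}-1.
\]
Then $\psi\ge0$, $\Lambda\psi=0$ and $\psi(r_k)\to\infty$. Moreover $\chi$ increases with $r$, $\chi(r,0)\le0$, and $\Lambda\chi-\chi_s=2\beta(\chi+1)/r>0$. We have $\chi\ge-1$, and $\chi(0,s)\to\infty$ as $\beta\to\infty$ for each $s>0$. By Fatou's lemma we can fix $\beta$ so that
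\[
J:=\int_0^\tau e^{s-\tau}\chi(0,s)\,ds>0.
\]
As $a<\mu$, we can then fix $\varepsilon>0$ with $a+\varepsilon\chi\le\mu$ on $[0,R]\times[0,\tau]$. Neither $\varepsilon$ nor $J$ depends on $k$. The function
\[
Z_k(r,s)=a-\frac1k+\varepsilon\chi(r,s)-\mu\,\frac{\psi(r)}{\psi(r_k)}
\]
satisfies $\partial_sZ_k\le\Lambda Z_k$, and on the parabolic boundary of $Q_k$ we have
\begin{gather*}
Z_k(r,0)\le a-\tfrac1k\le U_k(r,0),\\
Z_k(r_k,s)\le0\le U_k(r_k,s),\qquad Z_k(R,s)\le\mu=U_k(R,s).
\end{gather*}
The weak maximum principle gives $U_k\ge Z_k$ on $Q_k$.

Now fix $r\in(0,R]$. For large $k$, the equation $V_t=U-V$ and \eqref{times} give
\begin{align*}
V(r,t_k+\tau)&=e^{-\tau}V(r,t_k)+\int_0^\tau e^{s-\tau}U_k(r,s)\,ds\\
&\ge a-\frac1k+\varepsilon J-\mu\,\frac{\psi(r)}{\psi(r_k)}.
\end{align*}
Letting $k\to\infty$, we obtain $\limsup_{t\to\infty}V(r,t)\ge a+\varepsilon J$ for every $r\in(0,R]$. This contradicts \eqref{a}.
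\end{proof}

\subsection{Proof of Theorem \ref{th:point}}\label{sub:point}

We repeat the proof of Lemma \ref{lem:bdd} with a weight, in the spirit of the pointwise estimates of \cite{W20}. This subsection is not used for the other two theorems.

\begin{proof}[Proof of Theorem \ref{th:point}]
Let $0<\rho<R$, and let $\zeta:\R^2\to[0,1]$ be smooth, with $\zeta=0$ in $B_{\rho/2}$ and $\zeta=1$ outside $B_\rho$. Put $\eta=\zeta^8$ and $z=\eta u$. Then $z_t=\Delta z-\nabla\cdot F+g$, where
\[
F=u(2\nabla\eta+\eta\nabla w),\qquad g=u(\Delta\eta+\nabla\eta\cdot\nabla w),
\]
and $\partial_\nu z=F\cdot\nu=0$ on $\partial\Omega$. By \eqref{grad}, $\nabla w$ is bounded outside $B_{\rho/2}$, uniformly in time. Hence $|F|+|g|\le C\zeta^6u=Cu^{1/4}z^{3/4}$, and so $\|F\|_4+\|g\|_4\le C\|z\|_\infty^{3/4}$.

Let $N(T)=\max_{0\le t\le T}\|z(t)\|_\infty$. Duhamel's formula on $[t-1,t]$, together with $\|z\|_1\le M$, \eqref{heat} and \eqref{div}, again gives $N(T)\le N(1)+C+CN(T)^{3/4}$. Thus $u$ is bounded on $(\Ob\setminus B_\rho)\times[0,\infty)$ for every $\rho$, which means that $\mathcal G\subset\{0\}$. For a grow-up solution $\mathcal G$ is nonempty, because $\Ob$ is compact.
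\end{proof}

\subsection{Proof of Theorems \ref{th:main} and \ref{th:full}}\label{sub:main}

\begin{proof}[Proof of Theorems \ref{th:main} and \ref{th:full}]
For a grow-up solution, Proposition \ref{prop:super} gives $a\ge4$, and then Proposition \ref{prop:sub} gives $a=\mu$. In particular $M=2\pi a\ge8\pi$. At the times $t_k$ of Lemma \ref{lem:times},
\[
\int_{\Omega\setminus B_{r_k}}u(x,t_k)\,dx=2\pi\bigl(\mu-U(r_k,t_k)\bigr)<\frac{2\pi}{k}.
\]
Since $r_k\to0$, every $\xi\in C(\Ob)$ satisfies
\[
\Bigl|\int_\Omega u(x,t_k)\xi(x)\,dx-M\xi(0)\Bigr|
\le M\sup_{B_{r_k}}|\xi-\xi(0)|+\frac{4\pi}{k}\|\xi\|_\infty\longrightarrow0.
\]
This proves Theorem \ref{th:full}, and hence Theorem \ref{th:main} with $m=M$ and $f=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBTW} N. Bellomo, A. Bellouquid, Y. Tao and M. Winkler, \emph{Toward a mathematical theory of Keller--Segel models of pattern formation in biological tissues}, Math. Models Methods Appl. Sci. \textbf{25} (2015), 1663--1763.

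\bibitem{BKLN} P. Biler, G. Karch, Ph. Lauren\c cot and T. Nadzieja, \emph{The $8\pi$-problem for radially symmetric solutions of a chemotaxis model in a disc}, Topol. Methods Nonlinear Anal. \textbf{27} (2006), 133--147.

\bibitem{JL} W. J\"ager and S. Luckhaus, \emph{On explosions of solutions to a system of partial differential equations modelling chemotaxis}, Trans. Amer. Math. Soc. \textbf{329} (1992), 819--824.

\bibitem{L} Ph. Lauren\c cot, \emph{Global bounded and unbounded solutions to a chemotaxis system with indirect signal production}, Discrete Contin. Dyn. Syst. Ser. B \textbf{24} (2019), 6419--6444; arXiv:1810.06909.

\bibitem{LL} J. Li and Y. Li, \emph{Critical mass for infinite-time blow-up in a Keller--Segel system with indirect signal production on closed Riemannian surfaces}, preprint (2026), arXiv:2611.16572.

\bibitem{ML} X. Mao and Y. Li, \emph{Dirac-type aggregation with full mass in a chemotaxis model}, Discrete Contin. Dyn. Syst. Ser. S \textbf{17} (2024).

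\bibitem{NSS} T. Nagai, T. Senba and T. Suzuki, \emph{Chemotactic collapse in a parabolic system of mathematical biology}, Hiroshima Math. J. \textbf{30} (2000), 463--497.

\bibitem{SS} T. Senba and T. Suzuki, \emph{Chemotactic collapse in a parabolic-elliptic system of mathematical biology}, Adv. Differential Equations \textbf{6} (2001), 21--50.

\bibitem{S} Y. Soga, \emph{Concentration phenomena to a chemotaxis system with indirect signal production}, J. Evol. Equ. \textbf{25} (2025); arXiv:2502.13411. Statements are numbered as in the arXiv version.

\bibitem{STP} S. Strohm, R. C. Tyson and J. A. Powell, \emph{Pattern formation in a model for mountain pine beetle dispersal: linking model predictions to data}, Bull. Math. Biol. \textbf{75} (2013), 1778--1797.

\bibitem{TW} Y. Tao and M. Winkler, \emph{Critical mass for infinite-time aggregation in a chemotaxis model with indirect signal production}, J. Eur. Math. Soc. \textbf{19} (2017), 3641--3678.

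\bibitem{W10} M. Winkler, \emph{Aggregation vs.\ global diffusive behavior in the higher-dimensional Keller--Segel model}, J. Differential Equations \textbf{248} (2010), 2889--2905.

\bibitem{W20} M. Winkler, \emph{Blow-up profiles and life beyond blow-up in the fully parabolic Keller--Segel system}, J. Anal. Math. \textbf{141} (2020), 585--624.

\end{thebibliography}

\end{document}
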